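\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Fourteen-cycles in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill$\Box$\par\bigskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof (#1).}\ }{\hfill$\Box$\par\bigskip}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(Q_n,C_{2k})$ be the maximum number of edges in a subgraph of the
$n$-dimensional hypercube with no cycle of length $2k$. We prove that
$\ex(Q_n,C_{14})\ge n^{2/3-o(1)}2^n$; the best previous exponent was $7/13$.
It follows that Chung's upper bound $O(n^{1/2+1/k}2^n)$, valid for even $k\ge4$,
does not extend to odd $k\ge7$. The construction is an explicit edge-coloring
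with $n^{1/3+o(1)}$ colors and no monochromatic cycle of length $4$, $6$, $8$,
$10$ or $14$.
\end{abstract}

\section{Motivation}

The \emph{hypercube} $Q_n$ has the subsets of an $n$-element set as its
vertices, two of them being adjacent if they differ in one element.
We write $\ex(Q_n,H)$ for the maximum number of edges in a subgraph of $Q_n$
that contains no copy of $H$. Erd\H{o}s \cite{Erdos} asked for the value of this
function when $H$ is an even cycle.

It is now known which cycles can be avoided by a positive proportion of the
$n2^{n-1}$ edges. This is possible for $C_4$, for $C_6$ (Chung \cite{Chung},
Conder \cite{Conder}) and for $C_{10}$ (Grebennikov and Marciano \cite{GM}).
For every other even cycle a power of $n$ must be lost, and the problem is to
find that power. For even $k\ge4$, Chung \cite{Chung} proved that
\begin{equation}\label{eq:chung}
  \ex(Q_n,C_{2k})=O(n^{1/2+1/k}\,2^n),
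\end{equation}
and Conlon \cite{Conlon} suggested that this bound is tight.

Odd values of $k$ are less well understood, and the first case is $C_{14}$.
F\"uredi and \"Ozkahya \cite{FO1,FO2} obtained a power saving for all odd
$k\ge7$, and in particular $\ex(Q_n,C_{14})=O(n^{6/7}2^n)$. For longer cycles
their bounds were improved by Axenovich \cite{Ax} and Tomon \cite{Tomon}.
In the other direction, the best previous bound we are aware of is
probabilistic and takes no account of the parity of $k$. It is due to Conlon
(see \cite{Ax} for a proof) and states that
$\ex(Q_n,C_{2k})=\Omega(n^{1/2+1/(4k-2)}2^n)$. For $C_{14}$ the exponent is $7/13$.

In this paper we raise this exponent to $2/3$ (Theorem~\ref{thm:main}).
Since $2/3>1/2+1/7$, the bound (\ref{eq:chung}) is false for $k=7$. Thus the
parity of $k$ affects the exponent even among the cycles that force a power
saving. We do not determine the exponent for $C_{14}$, as we have no matching
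upper bound.

The proof combines several known devices. We color by sums of labels, so that a
forbidden configuration becomes a system of equations. Such colorings were used
for complete graphs by Dvo\v{r}\'ak, Mohar and \v{S}\'amal \cite{DMS}, and for
the hypercube by Mubayi and Stading \cite{MS}. An auxiliary coloring with few
colors restricts the possible shapes of a monochromatic cycle
(Theorem~\ref{thm:words}). It records where two binary strings first differ, as
in Mubayi \cite{Mubayi}, and is related to the prefix colorings of Conder
\cite{Conder} and of Axenovich, Martin and Winter \cite{AMW}. The last shapes
are excluded by a Vandermonde determinant, as are the hexagons in the graphs of
Wenger \cite{Wenger}.

\section{A lower bound for $\ex(Q_n,C_{14})$}
\label{sect:coloring}

\begin{theorem}\label{thm:main}
The edges of\/ $Q_n$ can be colored with $O(n^{1/3}(\log n)^{10/3})$ colors so
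that no cycle of length $4$, $6$, $8$, $10$ or $14$ is monochromatic.
In particular,
$$
  \ex(Q_n,C_{14})=\Omega\Bigl(\frac{n^{2/3}}{(\log n)^{10/3}}\,2^n\Bigr).
$$
\end{theorem}

In this section we define the coloring and establish its basic properties.
The proof of the theorem is completed in Section~\ref{sect:cycles}.

Let $p$ be a large prime, $m=\lceil2\log_2p\rceil$ and
$h=\lfloor p/(m+1)\rfloor$. Let $q$ be a prime with $2m<q\le4m$.
The ground set of our hypercube is
$$
  I=\{1,\dots,h\}\times\F_p\times\F_p .
$$
Its elements are called \emph{letters} and written $v=(z_v,y_v,t_v)$.
Two letters $u,v$, possibly equal, are \emph{twins} if $z_u=z_v$ and $y_u=y_v$.

Assign to every letter $v$ a binary string of length $2m$, whose first $m$ bits
encode the pair $(z_v,y_v)$ and whose last $m$ bits encode $t_v$, both
injectively. For $u\ne v$, the \emph{level} $L(u,v)$ is the first position in
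which their strings differ. As the strings are binary, the following holds.
\begin{itemize}
\item[($*$)] Among the three levels determined by three distinct letters, the
smallest value occurs exactly twice.
\end{itemize}
Put $\lambda(u,v)=\min\{L(u,v),m+1\}$ and
$$
  K(v,u)=\bigl(z_v+h\lambda(v,u)\bigr)z_u^2+y_u\in\F_p .
$$
Neither $\lambda$ nor $K$ depends on $t_u$ or $t_v$. Since $2h<p$, the squares
$1^2,\dots,h^2$ are distinct modulo $p$. Since $h(m+1)\le p$, the residue of
$z+h\lambda$ modulo $p$ determines both $z\in\{1,\dots,h\}$ and
$\lambda\in\{1,\dots,m+1\}$.

An edge joins a set $T\subseteq I$, its \emph{lower end}, to $T\cup\{v\}$,
where $v\notin T$ is its \emph{direction}. We give this edge a color with the
following four coordinates:
\begin{enumerate}
\setlength{\itemsep}{1pt}
\item the parity of $|T|$;
\item the parity of the number of twins of $v$ in $T$;
\item $\sum_{u\in T}\bigl(L(v,u),L(v,u)^2,L(v,u)^3\bigr)\in\F_q^3$;
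\item $t_v+\sum_{u\in T}K(v,u)\in\F_p$.
\end{enumerate}
The number of colors is at most $4q^3p=O(p\log^3p)$.

To describe monochromatic cycles we need some notation. Let
$D=\sum_u D_u\,u$ be a formal integer combination of letters. A letter $v$
\emph{balances} $D$ if $D_v=0$ and
$$
  \sum_{u:\,L(v,u)=\ell}D_u=0\qquad\text{for every }\ell .
$$
We say that $v$ \emph{sees} $D$ if, in addition,
$\sum_{u\ne v}D_uK(v,u)=0$ in $\F_p$. For a word $P=u_1\dots u_r$ we put
$[P]=\sum_j(-1)^ju_j$; the overall sign will never matter.
The \emph{word} of a cycle is the cyclic sequence of the directions of its edges.

\begin{lemma}\label{lem:cycle}
Let $w$ be the word of a monochromatic cycle of length at most~$14$.

{\rm (a)} Letters at distance one or two in $w$ are not twins.

{\rm (b)} Two consecutive occurrences of the same letter are separated by an
even number of letters.

{\rm (c)} If $vPv$ is a segment of $w$ and $P$ has even length, then $v$ sees $[P]$.
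\end{lemma}

\begin{proof}
The sizes of the lower ends of adjacent edges differ by at most one. By the
first coordinate of the color, all lower ends on the cycle have the same size.
Thus the cycle alternately adds and removes an element. Each fixed letter is
also alternately added and removed, and (b) follows.

Suppose that two adjacent edges have twin directions $u,v$; note that $u\ne v$.
Their lower ends are either equal, or of the form $R\cup\{v\}$ and
$R\cup\{u\}$. In both cases the sums in the fourth coordinate agree. As
$t_u\ne t_v$, the colors differ, a contradiction.
Now take three consecutive edges with directions $u,s,v$, ordered so that $u$ is
added. The first and third have lower ends $T$ and $(T\cup\{u\})\setminus\{s\}$.
Since $s$ is not a twin of $u$, the numbers of twins of $u$ in these two sets
differ by one. By the second coordinate, $v$ is not a twin of $u$. This proves (a).

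For (c), let $T,T'$ be the lower ends of the two edges in direction $v$. One of
these edges adds $v$ and the other removes it, so the characteristic vectors of
$T$ and $T'$ differ by $\pm[P]$. The distance between $T$ and $T'$ is at most
$7$, hence $|T\setminus T'|=|T'\setminus T|\le3$. By the third coordinate, the
levels $L(v,u)$ on these two sets have the same first three power sums in
$\F_q$. Newton's identities show that they form the same multiset, so $v$
balances $[P]$. The fourth coordinate shows that $v$ sees $[P]$.
\end{proof}

\begin{lemma}\label{lem:slope}
Suppose that $v$ sees $u-u'$, where $u$ and $u'$ are not twins. Then
$z_u\ne z_{u'}$. If $v'$ also sees $u-u'$, then $z_v=z_{v'}$ and
$\lambda(v,u)=\lambda(v',u)$.
\end{lemma}

\begin{proof}
We have $L(v,u)=L(v,u')$, and therefore
$$
  \bigl(z_v+h\lambda(v,u)\bigr)(z_u^2-z_{u'}^2)+y_u-y_{u'}=0 .
$$
If $z_u=z_{u'}$, then $u$ and $u'$ would be twins. So $z_u^2\ne z_{u'}^2$ in
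$\F_p$, and $u,u'$ determine the residue of $z_v+h\lambda(v,u)$.
\end{proof}

\section{Balanced words}
\label{sect:words}

In this section we determine which cycles are compatible with the balancing
condition alone. The function $K$ plays no role.

A \emph{gap} of a letter $v$ in a cyclic word is the segment between an
occurrence of $v$ and the next one. (If $v$ occurs once, this is the rest of
the word.) A cyclic word of even length is \emph{balanced} if every letter
balances $[P]$ for each of its gaps $P$. All gaps then have even length. Hence
the occurrences of each letter alternate between odd and even positions, their
number is even, and the alternating sum of the whole word is zero.

A linear or cyclic word is \emph{reduced} if no two adjacent letters are equal.
By Lemma~\ref{lem:cycle}, the word of a monochromatic cycle of length at most
$14$ is reduced and balanced. Cancelling two equal adjacent letters in a
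balanced word leaves a balanced word: two gaps of that letter may merge, and
the sums of all other gaps are unchanged. We use the standard fact that a
cyclic word can be cancelled to the empty word if and only if it is trivial in
the free product of the groups $\langle v\mid v^2\rangle$. In particular, if
$P$ and $P'$ are reduced linear words, then $PP'$ cancels completely only when
$P'$ is the reverse of $P$.

\begin{theorem}\label{thm:words}
{\rm (a)} Every nonempty reduced balanced word of length at most $10$ has the form
\begin{equation}\label{eq:oct}
  a\,a'\,b\,b'\,a'\,a\,b'\,b ,
\end{equation}
where the four letters are distinct and
\begin{equation}\label{eq:levels}
  L(a,b)=L(a,b')=L(a',b)=L(a',b').
\end{equation}

{\rm (b)} Up to rotation and reflection, every reduced balanced word of length
$14$ either contains a segment
\begin{equation}\tag{A}
  a\,a'\,c\,d\,a'\,a\,d ,
\end{equation}
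or is one of the words
\begin{align}
 & c\,d\,a'\,b\,d\,e\,b'\,a'\,e\,c\,a\,b'\,b\,a , \tag{B}\\
 & c\,d\,a\,a'\,d\,e\,b\,b'\,e\,c\,a'\,a\,b'\,b , \tag{C}\\
 & e\,c\,d\,e\,a'\,b\,b'\,d\,c\,a'\,a\,b'\,b\,a , \tag{D1}\\
 & e\,d\,c\,e\,b'\,b\,a'\,c\,d\,a\,b\,b'\,a\,a' . \tag{D2}
\end{align}
In these four words, the letters $a,a',b,b',c,d$ are distinct and
{\rm(\ref{eq:levels})} holds. In {\rm(B)} and {\rm(C)}, the first bit on which
the letters do not all agree separates $c,d,e$ from $a,a',b,b'$.
\end{theorem}

For the proof we associate a walk with every nonempty reduced balanced word
$w=w_1\dots w_r$. Let $\ell_0$ be the first position on which the strings of its
letters do not all agree, and call the bit $s(v)$ of $v$ in this position the
\emph{side} of $v$. Consider the walk on $\Z$ whose $j$-th step is
$(-1)^{j+s(w_j)}$. It is closed, since $[w]=0$.

If $P$ is a gap of $v$, then the coefficients of $[P]$ sum to zero on each
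side, so $P$ causes no net displacement. The two occurrences of $v$ around $P$
are steps in opposite directions. Thus all occurrences of a letter traverse the
same edge of $\Z$. Two consecutive steps traverse the same edge exactly when
their letters are on the same side. Consequently, the edges used by the walk
form a path with at least two edges, and they belong alternately to the two
sides. We call it the \emph{path of $w$}. The steps along either end edge of this
path come in \emph{excursions}, that is, pairs of consecutive steps going out
and back. The two letters of an excursion are distinct.

\begin{lemma}\label{lem:path}
Let $w$ be a nonempty reduced balanced word of length at most~$14$.

{\rm (a)} Every edge of the path of $w$ is traversed at least four times. In
particular, $w$ has length at least $8$, and its path has two or three edges.

{\rm (b)} If an end edge is traversed exactly four times, then
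$w=c\,d\,P\,d\,c\,P'$, where $P$ and $P'$ are nonempty, have even length and do
not contain $c$ or $d$. The cyclic word $PP'$ is balanced.
\end{lemma}

\begin{proofof}{of the lemma}
(a) We use induction on the length. Every edge is traversed an even number of
times. If some edge is traversed twice, then $w=vPvP'$, where $P$ and $P'$ are
nonempty and stay on opposite sides of that edge in $\Z$. They have no common
letter, so $[P]=[P']=0$, and both are balanced when read cyclically. Being
reduced linear words, they do not cancel completely. By induction each has
length at least $8$, which is impossible.

(b) The two excursions must be $cd$ and $dc$, and they are not adjacent. This
gives the stated form of $w$. A gap of another letter $v$ contains none, one or
both of the two excursions, and their contributions to its sum are opposite. So
it suffices to prove that $L(v,c)=L(v,d)$ whenever $v$ occurs in both $P$ and $P'$.

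Suppose, by symmetry, that $L(v,c)>L(v,d)$. By ($*$) we have $L(v,d)=L(c,d)$;
call this value $\ell$, and note that $\ell>\ell_0$. Let $X$ and $Y$ be the
sets of letters of $w$ that agree in the first $\ell$ bits with $c$ and with $d$,
respectively. Then $v\in X$. The letters of $(X\cup Y)\setminus\{c,d\}$ are on
the same side as $c$ but use a different edge. So the path has three edges, and
these letters use its other end edge, which has at most three excursions. Hence
there are at most three such letters, and each occurs exactly twice.

The letter $d$ balances $[P]$, the set $X$ consists of the letters at level
$\ell$ from $d$, and $v$ occurs once in $P$. Thus another letter $v'\in X$
occurs once in $P$, and so once in $P'$. Each gap of $v$ contains $d$ once, and
$Y$ consists of the letters at level $\ell$ from $v$, so $Y\ne\{d\}$. It
follows that $X=\{c,v,v'\}$. Each gap of $v$ also contains $c$ once, and all
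letters at level $L(v,c)$ from $v$ lie in $X$. This forces $L(v,c)=L(v,v')$. In
the same way $L(v',c)=L(v',v)$, contradicting~($*$).
\end{proofof}

\begin{proofof}{of the theorem}
(a) By Lemma~\ref{lem:path}(a), the word has length $8$ or $10$, and its path has
two edges, one of which is traversed four times. Write $w=cdPdcP'$ as in
Lemma~\ref{lem:path}(b). The balanced word $PP'$ has length at most $6$, so it
cancels completely, and $P'$ is the reverse of $P$. Since $P$ has even length,
this length is $2$, and we obtain (\ref{eq:oct}). Its four gaps of length two
give (\ref{eq:levels}).

Rotating (\ref{eq:oct}) by two positions preserves its form. So, after renaming
the letters, this cyclic word read from any starting point is
\begin{equation}\label{eq:two}
  a\,a'\,b\,b'\,a'\,a\,b'\,b\qquad\text{or}\qquad a'\,b\,b'\,a'\,a\,b'\,b\,a .
\end{equation}

(b) We distinguish two cases.

\textbf{Case 1. An end edge is traversed four times.}
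Write $w=cdPdcP'$. The lengths of $P$ and $P'$ are even and sum to $10$, so
they are different, and $PP'$ does not cancel completely. By part (a), one
cancellation turns it into (\ref{eq:oct}). After rotating $w$ we may assume that
$P=eR$ and $P'=R'e$, so that
$$
  w=e\,c\,d\,e\,R\,d\,c\,R' ,
$$
where $RR'$ is one of the words (\ref{eq:two}). Reflection exchanges the roles of
$R$ and $R'$, so we may assume that $R$ has length $1$ or $3$. If the length is
$1$, then $R'$ or its reverse has the form (A). If it is $3$, then the second
word in (\ref{eq:two}) gives (D1). The first one gives (D2) after renaming
$a,a',b,b',c,d$ as $b',b,a',a,d,c$.

\textbf{Case 2. Both end edges are traversed at least six times.}
Then the path has two edges, traversed six and eight times. Deleting the
excursions along one edge leaves a balanced word, because it removes one whole
side and preserves the parity of positions.

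The word formed by the three excursions along the first edge has three letters,
each occurring twice, and by part (a) it is not reduced. Hence these excursions
are $cd$, $de$, $ec$, in this cyclic order. No two of them are adjacent in $w$,
so after rotation
$$
  w=c\,d\,P_1\,d\,e\,P_2\,e\,c\,P_3 ,
$$
where $P_1,P_2,P_3$ have lengths $2,2,4$. The balanced word $P_1P_2P_3$ is
either reduced or cancels completely. In the former case, the two words
(\ref{eq:two}) give (C) and (B). In the latter case $P_3$, being reduced and of
length four, is the reverse of $P_1P_2$. Writing $P_1=a'a$, we see that $w$
contains the segment (A).
\end{proofof}

\section{Monochromatic cycles}
\label{sect:cycles}

We now use the fourth coordinate of the color to exclude the words found in
Section~\ref{sect:words}. All equations in this section are over $\F_p$. For a
formal combination $D$ of letters, put
$$
  x(D)=\sum_uD_uz_u^2,\qquad y(D)=\sum_uD_uy_u .
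$$
If $\lambda(v,u)$ takes a single value $\lambda$ on the letters $u$ of $D$, then
$$
  \sum_uD_uK(v,u)=(z_v+h\lambda)\,x(D)+y(D).
$$

\begin{proofof}{of Theorem~\ref{thm:main}}
Suppose that $w$ is the word of a monochromatic cycle of length $4$, $6$, $8$,
$10$ or $14$. The word (\ref{eq:oct}) contains a segment of the form (A). So by
Theorem~\ref{thm:words} there are four cases to consider. We use
Lemma~\ref{lem:cycle} throughout; in particular, adjacent letters are never twins.

\textbf{Case A.} Both $a$ and $a'$ see $c-d$, so $z_a=z_{a'}$ by
Lemma~\ref{lem:slope}. But $d$ sees $a-a'$, so $z_a\ne z_{a'}$ by the same lemma.

\textbf{Case B.} The word contains the segment $c\,a\,b'\,b\,a\,c$, so both $a$ and
$c$ see $b-b'$. Lemma~\ref{lem:slope} gives $\lambda(a,b)=\lambda(c,b)$. On the
other hand, $L(c,b)=\ell_0<L(a,b)$, and $\ell_0\le m$ because the letters of $w$
are not all twins. Thus $\lambda(c,b)<\lambda(a,b)$, a contradiction.

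In the two remaining cases we put
$$
  A=a'-a,\quad B=b'-b,\quad \alpha=x(A),\quad \beta=x(B),\quad s_1=h\lambda(a,b).
$$

\textbf{Case C.} Reading off the segments between equal letters, we find that
\begin{center}
$d$ sees $A$,\qquad $e$ sees $B$,\qquad $c$ sees $A+B$,\\[1mm]
$a$ and $a'$ see $B-(d-c)$,\qquad $b$ and $b'$ see $A-(c-e)$.
\end{center}
By Lemma~\ref{lem:slope}, $z_a\ne z_{a'}$ and $z_b\ne z_{b'}$, so
$\alpha,\beta\ne0$. All levels between $\{c,d,e\}$ and $\{a,a',b,b'\}$ are equal;
put $s_0=h\lambda(c,a)$. We obtain
\begin{align}
 (z_d+s_0)\alpha+y(A)&=0, \label{c1}\\
 (z_e+s_0)\beta+y(B)&=0, \label{c2}\\
 (z_c+s_0)(\alpha+\beta)+y(A)+y(B)&=0, \label{c3}\\
 (z+s_1)\beta+y(B)&=(z+s_0)(z_d^2-z_c^2)+y_d-y_c, \label{c4}\\
 (z+s_1)\alpha+y(A)&=(z+s_0)(z_c^2-z_e^2)+y_c-y_e. \label{c5}
\end{align}
Here (\ref{c4}) holds for $z\in\{z_a,z_{a'}\}$ and (\ref{c5}) holds for
$z\in\{z_b,z_{b'}\}$. Each is linear in $z$ and holds for two distinct values,
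hence for all $z$. Therefore $\beta=z_d^2-z_c^2$ and $\alpha=z_c^2-z_e^2$.
Subtracting (\ref{c1}) and (\ref{c2}) from (\ref{c3}) gives
$$
  0=(z_c-z_d)\alpha+(z_c-z_e)\beta=(z_c-z_d)(z_c-z_e)(z_e-z_d).
$$
The first two factors are nonzero since $\alpha,\beta\ne0$. Thus $z_d=z_e$ and
$\alpha+\beta=0$, and (\ref{c3}) gives $y(A)+y(B)=0$. Adding (\ref{c4}) and
(\ref{c5}) for the same $z$ now yields $y_d=y_e$. So the adjacent letters $d$
and $e$ are twins, a contradiction.

\textbf{Case D.} Put $C=d-c$, $E=e-a'$, $\gamma=x(C)$ and $\eta=x(E)$.
The words (D1) and (D2) give the same relations:
\begin{center}
$a$ sees $B$,\qquad $e$ sees $C$,\qquad $a'$ sees $B-C$,\\[1mm]
$b$ and $b'$ see $A+C$,\qquad $c$ and $d$ see $B-E$.
\end{center}
(Lemma~\ref{lem:cycle}(c) applies even if $e$ coincides with another letter.)
By Lemma~\ref{lem:slope}, $z_b\ne z_{b'}$ and $z_c\ne z_d$, so $\beta,\gamma\ne0$.

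We first determine the levels. By (\ref{eq:levels}), $a'$ balances $B$, while
$b$ and $b'$ balance $A$. Hence each of $e,a',b,b'$ balances $C$, that is, it is
at the same level from $c$ as from $d$. Since $c$ balances $B-E$, we have an
equality of multisets
$$
  \{L(c,b'),L(c,a')\}=\{L(c,b),L(c,e)\}.
$$
Suppose that $L(c,b)\ne L(c,b')$. By ($*$) and (\ref{eq:levels}) we then have
$L(c,b)\ge L(b,b')>L(a',b)$, and so $L(c,a')=L(a',b)<L(c,b)$. Thus $L(c,b)$ is
missing from the left-hand side, which is impossible. Consequently
$L(c,b)=L(c,b')$ and $L(c,a')=L(c,e)$. With $s_2=h\lambda(c,b)$ and
$s_3=h\lambda(c,e)$, the relations become
\begin{align}
 (z_a+s_1)\beta+y(B)&=0, \label{d1}\\
 (z_e+s_3)\gamma+y(C)&=0, \label{d2}\\
 (z_{a'}+s_1)\beta+y(B)&=(z_{a'}+s_3)\gamma+y(C), \label{d3}\\
 (z+s_1)\alpha+y(A)&=-(z+s_2)\gamma-y(C), \label{d4}\\
 (z+s_2)\beta+y(B)&=(z+s_3)\eta+y(E). \label{d5}
\end{align}
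Here (\ref{d4}) holds for $z\in\{z_b,z_{b'}\}$ and (\ref{d5}) holds for
$z\in\{z_c,z_d\}$, so again both hold for all $z$. It follows that
$\gamma=-\alpha=z_a^2-z_{a'}^2$ and $\beta=\eta=z_e^2-z_{a'}^2$. Substituting
(\ref{d1}) and (\ref{d2}) into (\ref{d3}) gives
$$
  0=(z_{a'}-z_a)\beta-(z_{a'}-z_e)\gamma=(z_{a'}-z_a)(z_e-z_{a'})(z_e-z_a).
$$
Since $\beta,\gamma\ne0$, we get $z_e=z_a$, and hence
$\beta=\eta=\gamma=-\alpha$. Now (\ref{d4}) with (\ref{d2}), and (\ref{d5}) with
(\ref{d1}), give
$$
  y(A)=(z_a+s_1-s_2+s_3)\beta,\qquad y(E)=-(z_a+s_1-s_2+s_3)\beta .
$$
As $A+E=e-a$, we conclude that $y_e=y_a$, so $a$ and $e$ are twins. But they
occur at distance one in (D1) and at distance two in (D2), contradicting
Lemma~\ref{lem:cycle}(a).

This shows that the coloring has no monochromatic cycle of the stated lengths.
It remains to choose $p$. We have $|I|=hp^2=\Theta(p^3/\log p)$. By Bertrand's
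postulate, for every large $n$ there is a prime $p=O((n\log n)^{1/3})$ with
$|I|\ge n$. Restricting the coloring to a subcube, we color $Q_n$ with
$O(p\log^3p)=O(n^{1/3}(\log n)^{10/3})$ colors. The largest color class gives
the bound on $\ex(Q_n,C_{14})$.
\end{proofof}

\section{Open problems}

Theorem~\ref{thm:main} and the result of F\"uredi and \"Ozkahya give
$$
  n^{2/3-o(1)}\,2^n\le\ex(Q_n,C_{14})\le O(n^{6/7}\,2^n).
$$

\begin{question}
Is $\ex(Q_n,C_{14})=n^{2/3+o(1)}2^n$?
\end{question}

Our coloring also avoids $C_{10}$, which cannot be done with a bounded number of
colors (Alon, Radoi\v{c}i\'c, Sudakov and Vondr\'ak \cite{ARSV}). So the
auxiliary coloring behind Theorem~\ref{thm:words} necessarily has unbounded
size, but the resulting loss may not be needed for $C_{14}$.

\begin{question}
Is $\ex(Q_n,C_{14})=\Omega(n^{2/3}2^n)$?
\end{question}

Finally, the classification in Section~\ref{sect:words} is specific to short
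words, and we do not know whether the effect of parity persists.

\begin{question}
Does the bound\/ {\rm(\ref{eq:chung})} fail by a power of $n$ for every odd
$k\ge9$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ARSV} N. Alon, R. Radoi\v{c}i\'c, B. Sudakov, J. Vondr\'ak,
A Ramsey-type result for the hypercube, J. Graph Theory 53 (2006), 196--208.

\bibitem{Ax} M. Axenovich, Extremal numbers for cycles in a hypercube,
arXiv:2211.12842.

\bibitem{AMW} M. Axenovich, R. R. Martin, C. Winter, On graphs embeddable in a
layer of a hypercube and their extremal numbers, arXiv:2303.15529.

\bibitem{Chung} F. Chung, Subgraphs of a hypercube containing no small even
cycles, J. Graph Theory 16 (1992), 273--286.

\bibitem{Conder} M. Conder, Hexagon-free subgraphs of hypercubes,
J. Graph Theory 17 (1993), 477--479.

\bibitem{Conlon} D. Conlon, An extremal theorem in the hypercube,
Electron. J. Combin. 17 (2010), R111.

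\bibitem{DMS} Z. Dvo\v{r}\'ak, B. Mohar, R. \v{S}\'amal, Star chromatic index,
J. Graph Theory 72 (2013), 313--326.

\bibitem{Erdos} P. Erd\H{o}s, On some problems in graph theory, combinatorial
analysis and combinatorial number theory, in: Graph Theory and Combinatorics
(Cambridge, 1983), Academic Press, London, 1984, 1--17.

\bibitem{FO1} Z. F\"uredi, L. \"Ozkahya, On 14-cycle-free subgraphs of the
hypercube, Combin. Probab. Comput. 18 (2009), 725--729.

\bibitem{FO2} Z. F\"uredi, L. \"Ozkahya, On even-cycle-free subgraphs of the
hypercube, J. Combin. Theory Ser. A 118 (2011), 1816--1819.

\bibitem{GM} A. Grebennikov, J. P. Marciano, $C_{10}$ has positive Tur\'an
density in the hypercube, arXiv:2402.19409.

\bibitem{Mubayi} D. Mubayi, Edge-coloring cliques with three colors on all
4-cliques, Combinatorica 18 (1998), 293--296.

\bibitem{MS} D. Mubayi, R. Stading, Coloring the cube with rainbow cycles,
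Electron. J. Combin. 20(2) (2013), P4.

\bibitem{Tomon} I. Tomon, Robust (rainbow) subdivisions and simplicial cycles,
arXiv:2201.12309.

\bibitem{Wenger} R. Wenger, Extremal graphs with no $C^4$'s, $C^6$'s, or
$C^{10}$'s, J. Combin. Theory Ser. B 52 (1991), 113--116.

\end{thebibliography}

\end{document}
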